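\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\sumd}{\sideset{}{^{\neq}}\sum}
\DeclareMathOperator{\Id}{Id}

\title{SuShis from factorial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janvresse, Roy and de la Rue proved that, if the Cartesian powers of an
infinite measure preserving transformation have only the obvious invariant
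measures, then every ergodic point process driven by it and having moments of
all orders is a superposition of shifted Poisson processes (a SuShi). We give a
short proof of this theorem in its full generality. Once a single labelled
point has been kept in each occupied orbit, the factorial moment measures are
locally multiples of product measures, and one scalar recursion yields both the
Poisson law and the independence of the components.
\end{abstract}
\bigskip

\renewcommand{\abstractname}{R\'esum\'e}
\begin{center}
\textbf{Les SuShis par les moments factoriels}
\end{center}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Janvresse, Roy et de la Rue
sur les superpositions de processus de Poisson d\'ecal\'es. Apr\`es avoir retenu
un seul point \'etiquet\'e dans chaque orbite occup\'ee, une r\'ecurrence sur les
moments factoriels fournit \`a la fois la loi de Poisson et l'ind\'ependance des
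composantes.
\end{abstract}

\section{Introduction}

Ergodicity, together with very little other information, can determine the law
of a stationary random object. This happens for both the Gaussian and the
Poisson distributions.
\begin{itemize}
\item Foia\c{s} and Str\u{a}til\u{a}~\cite{FS} found spectral measures for which
the only ergodic centered stationary process is the Gaussian one.
\item Janvresse, Roy and de la Rue~\cite[Theorem~3.4]{sushis} found infinite
measure preserving transformations $T$ for which every ergodic $T$-invariant
point process with moments of all orders is a sum of shifted copies of
independent Poisson processes.
\end{itemize}

In this paper we give a short proof of the second result
(Theorem~\ref{thm:sushi}). The original proof works with ordinary moment
measures. These count tuples in which a point may be repeated, so they have one
term for each set partition, and most of the effort goes into identifying the
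coefficients of these terms. The later paper~\cite{splittings}, which extends
the theorem to random measures, uses the same induction on partitions and the
same separate argument for independence (Theorems~2.1 and~2.6 there). We know of
no other proof.

We count only tuples of \emph{distinct} points, and we treat all the components
of the process together. The hypothesis on $T$ then leaves a single term, and
what remains to be proved is a recursion $q_{n+1}=\lambda q_n$ between real
numbers.

\subsubsection*{Notations}
We write $\#J$ for the cardinality of a set $J$, and $\varphi_*m$ for the image
of a measure $m$ under a map $\varphi$. The symbol $\sum^{\neq}$ denotes a sum
over tuples with pairwise distinct entries.

\subsection{Point processes driven by a transformation}
\label{sec:setting}

The setting is that of~\cite{sushis}. Let $X$ be a complete separable metric
space with Borel $\sigma$-algebra $\A$. Let $\mu$ be an infinite measure on $X$
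which is \emph{boundedly finite}, that is, finite on bounded sets, and put
$\A_f:=\{A\in\A: 0<\mu(A)<\infty\}$. Let $T$ be an invertible, conservative and
ergodic transformation preserving $\mu$. We use three standard consequences of
these assumptions (see~\cite[Chapter~1]{Aaronson}): $\mu$ has no atoms, the
periodic points form a null set, and $\bigcup_{j\ge0}T^jB=X$ modulo $\mu$
whenever $\mu(B)>0$.

A \emph{point process} on $X$ is a random boundedly finite simple counting
measure. We identify it with its set of atoms.

\begin{definition}
Let $(\Omega,\F,\PP,S)$ be an invertible probability preserving system. A point
process $N$ defined on $\Omega$ is a \emph{$T$-point process} if
$N\circ S=T_*N$ a.s., and $N(A)=0$ a.s.\ for each $\mu$-null set $A$. It has
\emph{moments of order $n$} if $\EE[N(A)^n]<\infty$ for every $A\in\A_f$.
\end{definition}

Almost surely, such a process contains no periodic point. If it has moments of
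order~$1$, its intensity $\EE[N(\cdot)]$ has a finite $T$-invariant density with
respect to $\mu$. By ergodicity, the intensity is then $\alpha\mu$ for some
$\alpha\in[0,\infty)$.

The \emph{pattern} of $N$ seen from $x\in X$ is
\[
  F_N(x):=\{k\in\ZZ:\ T^kx\in N\}.
\]
It is jointly measurable in $(\omega,x)$, and satisfies
$F_{N(S\omega)}(Tx)=F_{N(\omega)}(x)$. So the points of $N$ whose pattern
satisfies a given Borel condition form a $T$-point process, which has all the
moments that $N$ has.

\subsection{Poisson processes and their shifted superpositions}

A point process $N$ is \emph{Poisson of intensity $\alpha\mu$} if, for pairwise
disjoint $A_1,\dots,A_r\in\A_f$, the counts $N(A_j)$ are independent Poisson
variables with means $\alpha\mu(A_j)$. For $\alpha=0$ this is the empty process.
For $\alpha>0$, the law of $N$ together with the map $T_*$ is the \emph{Poisson
suspension} over $(X,\A,\alpha\mu,T)$.

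\begin{definition}[\cite{sushis}]
A \emph{SuShi} is a point process of the form
\[
  \sum_{i\in I}\sum_{k\in J_i}T_*^kN_i,
\]
where $I$ is countable, the $N_i$ are independent Poisson $T$-point processes of
intensities $\alpha_i\mu$, and the $J_i$ are finite subsets of $\ZZ$ with
$\sum_i\alpha_i\,\#J_i<\infty$.
\end{definition}

\subsection{Roadmap}

Sections~\ref{sec:orbits} and~\ref{sec:sushis} contain the whole proof. It
relies on no result of~\cite{sushis} or~\cite{splittings}. Apart from the facts
just recalled, its only tool is von Neumann's mean ergodic theorem: the Ces\`aro
averages of the powers of a unitary operator converge strongly to the projection
on its fixed vectors.

In Section~\ref{sec:orbits} we show that a process with moments of order~$2$ has
finitely many points in each orbit (Proposition~\ref{prop:finite}), and we sort
the orbits by pattern (Lemma~\ref{lemma:patterns}). These two statements
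correspond to Propositions~2.1 and~2.5 of~\cite{sushis}. We keep from there the
sorting by patterns and the idea of taking a union of small, nearly invariant
sets. A count of pairs replaces the Palm measures, and Rokhlin's lemma is not
needed.

The main simplification is Proposition~\ref{prop:poisson} in
Section~\ref{sec:sushis}. It replaces all of the following steps
of~\cite{sushis}: the detection of graph components (Lemma~2.6), the appeal to
the moment problem and to R\'enyi's theorem (Lemma~3.1), the computation of the
diagonal weight and the induction on partitions (Theorem~3.2), and the proof of
independence (Proposition~3.3). The idea of decoupling moments by an ergodic
average comes from~\cite{sushis}, and labelled $T$-point processes appear
in~\cite[Section~3]{splittings}. Factorial moment measures, and the way they
identify a Poisson process, are classical (see~\cite[Chapter~5]{DVJ}
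and~\cite[Chapter~4]{LP}). Our contribution is to apply the hypothesis on $T$ to
the factorial moment measures of the labelled process.

Section~\ref{sec:joinings} is not needed for the theorem. It shows that the same
proposition describes the ergodic joinings of finitely many Poisson suspensions
over~$T$.

\section{How a $T$-point process meets the orbits}
\label{sec:orbits}

\subsection{Finitely many points in each orbit}

\begin{prop}
\label{prop:finite}
If the $T$-point process $N$ has moments of order $2$, then almost surely
$F_N(x)$ is finite for every $x\in N$.
\end{prop}

\begin{proof}
For $k\in\ZZ$, let $a_k\mu$ be the intensity of the $T$-point process
$\{x\in N: T^kx\in N\}$. For $A\in\A_f$ we have
\[
  \EE\Bigl[\sum_{x\in N\cap A}\#F_N(x)\Bigr]=\mu(A)\sum_{k\in\ZZ}a_k,
\]
so it suffices to prove that $\sum_ka_k<\infty$. Among the $N(A)^2$ ordered pairs
of points of $N\cap A$, count only those of the form $(x,T^kx)$. Since $N$ has no
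periodic point, a pair determines $k$, and we get
\begin{equation}
  \label{eq:pairs}
  \EE\bigl[N(A)^2\bigr]\ge\sum_{k\in\ZZ}a_k\,\mu(A\cap T^{-k}A).
\end{equation}

Suppose that $\sum_ka_k=\infty$. Fix $\ell\ge1$ and put $\varepsilon:=2^{-\ell}$.
Choose $K\ge1$ with $\varepsilon\sum_{|k|\le K}a_k\ge2\ell$, and then a set $B$
with $0<\mu(B)\le\varepsilon/(2K)$. The measure of $B\cup TB\cup\dots\cup T^nB$
tends to infinity with $n$, by steps of at most $\mu(B)$. Hence one of these
unions, say $A_\ell$, satisfies $\varepsilon\le\mu(A_\ell)\le2\varepsilon$. The
map $T^k$ sends all but at most $|k|$ of the sets $B,TB,\dots,T^nB$ into
$A_\ell$, so
\[
  \mu(A_\ell\cap T^{-k}A_\ell)\ge\varepsilon-K\mu(B)\ge\varepsilon/2
  \qquad(|k|\le K).
\]
By~\eqref{eq:pairs}, $\EE[N(A_\ell)^2]\ge\ell$. The set $A:=\bigcup_\ell A_\ell$
then belongs to $\A_f$ and satisfies $\EE[N(A)^2]=\infty$, a contradiction.
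\end{proof}

\subsection{Keeping one point in each orbit}

\begin{definition}
A countable family $(N_i)_{i\in I}$ of $T$-point processes on the same system is
\emph{separated} if, almost surely, $\sum_iN_i(O)\le1$ for every $T$-orbit $O$.
\end{definition}

In the language of~\cite{sushis}, the $N_i$ are free and mutually dissociated.
Let $\mathcal{I}$ be the countable collection of finite sets $F\subset\ZZ$ with
$\min F=0$.

\begin{lemma}
\label{lemma:patterns}
Let $N$ be a $T$-point process with moments of order $2$. The $T$-point
processes $N_F:=\{x\in N: F_N(x)=F\}$, $F\in\mathcal{I}$, form a separated
family, and
\begin{equation}
  \label{eq:decomposition}
  N=\sum_{F\in\mathcal{I}}\sum_{k\in F}T_*^kN_F\qquad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ be the orbit of a point $x\in N$. The pattern $F_N(x)$ is finite and
nonempty, and $F_N(T^jx)=F_N(x)-j$. So exactly one point $z\in O$ has its pattern
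$F$ in $\mathcal{I}$. This point belongs to $N_F$, and $N\cap O$ consists of the
distinct points $T^kz$, $k\in F$.
\end{proof}

\section{Recovering the SuShi}
\label{sec:sushis}

For a partition $\pi$ of $\{1,\dots,n\}$ and $\kappa=(k_1,\dots,k_n)\in\ZZ^n$,
let $m_\pi^\kappa$ be the measure on $X^n$ given by
\[
  m_\pi^\kappa(A_1\times\dots\times A_n)
  :=\prod_{P\in\pi}\mu\Bigl(\bigcap_{i\in P}T^{-k_i}A_i\Bigr).
\]
The hypotheses of~\cite{sushis} are that, for every $n\ge1$:
\begin{itemize}
\item[(P1)] $T^{\times n}$ is ergodic for $\mu^{\otimes n}$;
\item[(P2)] every boundedly finite $T^{\times n}$-invariant measure $\sigma$ on
$X^n$ with marginals absolutely continuous with respect to $\mu$ is
conservative, and has only measures $m_\pi^\kappa$ as ergodic components.
\end{itemize}
Both hold for the nearly finite Chacon transformation~\cite{nfc}. We shall need
only (P2), and only through the following consequence. Let $E_n\subset X^n$ be
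the set of tuples in which two of the coordinates lie in the same orbit.
\begin{equation}
  \label{eq:star}\tag{$*$}
  \text{If $\sigma$ is as in (P2) and $\sigma(E_n)=0$, then
  $\sigma=c\,\mu^{\otimes n}$ for some $c\in[0,\infty)$.}
\end{equation}
Indeed, $m_\pi^\kappa$ is carried by $E_n$ unless $\pi$ is the partition into
singletons, in which case it equals $\mu^{\otimes n}$.

\subsection{Separated implies independent and Poisson}

\begin{prop}
\label{prop:poisson}
Assume {\rm(P2)}. Let $(N_i)_{i\in I}$ be a separated family of $T$-point
processes with moments of all orders, defined on an ergodic system
$(\Omega,\F,\PP,S)$. Then the $N_i$ are independent Poisson processes.
\end{prop}

\begin{proof}
We may assume that $I$ is finite. Let $\alpha_i\mu$ be the intensity of $N_i$.
Equip $Y:=X\times I$ with the measure $\bar\mu$ equal to $\mu$ on each copy of
$X$, and let $T$ act on $Y$ by $T(x,i):=(Tx,i)$. Gather the processes into
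\[
  \Phi:=\{(x,i)\in Y:\ x\in N_i\}.
\]
For $g\ge0$ on $Y$, write $\Phi(g):=\sum_{y\in\Phi}g(y)$, so that
$\Phi(g)\circ S=\Phi(g\circ T)$.

\smallskip
\emph{Step 1: the factorial moment measures.} For $n\ge1$, define a measure $M_n$
on $Y^n$ by
\[
  \int h\,dM_n:=\EE\Bigl[\ \sumd_{y_1,\dots,y_n\in\Phi}h(y_1,\dots,y_n)\Bigr]
  \qquad(h\ge0).
\]
The space $Y^n$ is a finite union of copies of $X^n$, one for each choice of
labels $(i_1,\dots,i_n)$. Let $\sigma$ be the restriction of $M_n$ to one of them.
It is $T^{\times n}$-invariant because $S$ preserves $\PP$. It is boundedly finite
because $\sigma(A^n)\le\EE[N_{i_1}(A)\cdots N_{i_n}(A)]<\infty$ for $A\in\A_f$.
Its marginals are absolutely continuous because each $N_i$ a.s.\ misses any given
$\mu$-null set. Finally $\sigma(E_n)=0$, because the family is separated.
By~\eqref{eq:star}, $\sigma$ is a multiple of $\mu^{\otimes n}$. It follows that
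\begin{itemize}
\item[(a)] $M_n$ is invariant when $T$ acts on the last coordinate alone;
\item[(b)] $M_n\le c_n\,\bar\mu^{\otimes n}$ for some finite constant $c_n$.
\end{itemize}

\smallskip
\emph{Step 2: the recursion.} Take pairwise disjoint sets $A_j\times\{i_j\}$,
$1\le j\le r$, with $A_j\in\A_f$, and numbers $s_j\in[0,1)$. Put
\[
  f:=\sum_{j}s_j\ind{A_j\times\{i_j\}},\qquad
  \lambda:=\EE[\Phi(f)]=\sum_js_j\alpha_{i_j}\mu(A_j),
\]
and
\[
  Q_0:=1,\qquad Q_n:=\sumd_{y_1,\dots,y_n\in\Phi}f(y_1)\cdots f(y_n).
\]
Since $0\le Q_n\le\Phi(f)^n$, each $Q_n$ is in $L^2(\PP)$. We claim that
$\EE[Q_n]=\lambda^n$. This is clear for $n\le1$.

Let $n\ge1$ and $f_L:=\frac1L\sum_{k=0}^{L-1}f\circ T^k$. Expand the product
$Q_n\Phi(f_L)$. The point coming from $\Phi(f_L)$ is either different from
$y_1,\dots,y_n$ or equal to exactly one of them. By symmetry,
\begin{align*}
  \EE\bigl[Q_n\Phi(f_L)\bigr]
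  ={}&\int f(y_1)\cdots f(y_n)\,f_L(y_{n+1})\,dM_{n+1}\\
     &+n\int f(y_1)\cdots f(y_n)\,f_L(y_n)\,dM_n.
\end{align*}
By (a), the first integral equals $\EE[Q_{n+1}]$ for every $L$. Bounding the
second by (b) and the Cauchy--Schwarz inequality, we get
\[
  0\le\EE\bigl[Q_n\Phi(f_L)\bigr]-\EE[Q_{n+1}]
  \le n\,c_n\,\|f\|_{L^1(\bar\mu)}^{n-1}\,\|f\|_{L^2(\bar\mu)}\,
  \|f_L\|_{L^2(\bar\mu)}.
\]
Let $L\to\infty$ and apply the mean ergodic theorem twice. As $\mu$ is infinite
and ergodic, $L^2(\bar\mu)$ contains no nonzero $T$-invariant function, so
$\|f_L\|_{L^2(\bar\mu)}\to0$. As $S$ is ergodic,
$\Phi(f_L)=\frac1L\sum_{k=0}^{L-1}\Phi(f)\circ S^k$ tends to $\lambda$ in
$L^2(\PP)$. Hence $\EE[Q_{n+1}]=\lambda\,\EE[Q_n]$, which proves the claim.

\smallskip
\emph{Step 3: the generating function.} Almost surely, $f$ vanishes at all but
finitely many points of $\Phi$, and expanding the product gives
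\[
  \prod_{j=1}^r(1-s_j)^{N_{i_j}(A_j)}=\prod_{y\in\Phi}\bigl(1-f(y)\bigr)
  =\sum_{n\ge0}\frac{(-1)^n}{n!}\,Q_n.
\]
Since $\sum_n\EE[Q_n]/n!=e^\lambda<\infty$, we may take expectations term by
term:
\[
  \EE\Bigl[\prod_{j=1}^r(1-s_j)^{N_{i_j}(A_j)}\Bigr]=e^{-\lambda}
  =\prod_{j=1}^re^{-s_j\alpha_{i_j}\mu(A_j)}.
\]
So the counts $N_{i_j}(A_j)$ have the joint generating function of independent
Poisson variables with means $\alpha_{i_j}\mu(A_j)$. This holds for every finite
disjoint family of sets $A_j\times\{i_j\}$, which means that the $N_i$ are
independent Poisson processes.
\end{proof}

\subsection{The structure theorem}

We can now prove~\cite[Theorem~3.4]{sushis}.

\begin{theo}
\label{thm:sushi}
Suppose that $T$ satisfies {\rm(P1)} and {\rm(P2)}. Then every $T$-point process
$N$ which is defined on an ergodic system and has moments of all orders is a
SuShi.
\end{theo}

\begin{proof}
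The family $(N_F)_{F\in\mathcal{I}}$ of Lemma~\ref{lemma:patterns} is separated,
and each $N_F\subset N$ has moments of all orders. By
Proposition~\ref{prop:poisson}, the $N_F$ are independent Poisson $T$-point
processes, say of intensities $\alpha_F\mu$. Taking expectations
in~\eqref{eq:decomposition} shows that the intensity of $N$ is
$\bigl(\sum_F\alpha_F\,\#F\bigr)\mu$, so this sum is finite. Thus
\eqref{eq:decomposition} exhibits $N$ as a SuShi.
\end{proof}

\section{Application to joinings and splittings}
\label{sec:joinings}

The coordinates of an ergodic joining of Poisson suspensions over $T$ are Poisson
$T$-point processes on an ergodic system. Their structure was found
in~\cite[Section~4]{sushis}, for countable families, by adding one coordinate at
a time. For finite families, it follows from a single application of
Proposition~\ref{prop:poisson}.

Let $\mathcal{I}_r$ be the countable set of tuples $F=(F_1,\dots,F_r)$ of subsets
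of $\ZZ$, each with at most one element, such that
$\min(F_1\cup\dots\cup F_r)=0$.

\begin{corollary}
Assume {\rm(P2)}. Let $N_1,\dots,N_r$ be Poisson $T$-point processes defined on
the same ergodic system. There are independent Poisson $T$-point processes $N_F$,
$F\in\mathcal{I}_r$, on this system such that
\[
  N_j=\sum_{F\in\mathcal{I}_r}\sum_{k\in F_j}T_*^kN_F\qquad(1\le j\le r).
\]
\end{corollary}

\begin{proof}
The $n$-th factorial moment measure of a Poisson process of intensity $\alpha\mu$
is $(\alpha\mu)^{\otimes n}$ (see~\cite[Chapter~4]{LP}). Since
$\mu^{\otimes2}(E_2)=0$, each $N_j$ a.s.\ has at most one point in each orbit. Put
\[
  N_F:=\{x\in X:\ F_{N_j}(x)=F_j\text{ for all }j\}.
\]
This $T$-point process is contained in any $N_j$ with $0\in F_j$, so it has
moments of all orders. Each orbit meeting $N_1\cup\dots\cup N_r$ has exactly one
point whose tuple of patterns is in $\mathcal{I}_r$. Hence the family $(N_F)$ is
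separated and the formula holds. Proposition~\ref{prop:poisson} concludes.
\end{proof}

Each $N_j$ is therefore the equivariant image of an invariant part of one Poisson
process on $X\times\mathcal{I}_r$, with dynamics $T\times\Id$. In the terminology
of~\cite{sushis}, the joining is a Poisson joining.

\begin{remark}
The same argument gives the splitting theorem~\cite[Theorem~2.6]{splittings}.
Assume only (P1), and let $(N_i)$ be $T$-point processes on an ergodic system
whose sum is Poisson of intensity $\mu$. Each measure $\sigma$ of Step~1 is then
at most $\mu^{\otimes n}$. Its density is invariant, hence constant by (P1). So
(a) and (b) hold, and Steps~2 and~3 show that the $N_i$ are independent Poisson
processes.
\end{remark}

\section{Conclusion}

The proof assigns one role to each hypothesis. Second moments make the patterns
finite, property (P2) lets one coordinate of $M_n$ move independently of the
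others, and ergodicity evaluates the resulting average. Moments of higher order
serve only to make $M_n$ boundedly finite and $Q_n$ square integrable. Whether
moments of order~$2$ suffice, as asked in~\cite{sushis}, is not settled here,
since (P2) gives no information on $M_n$ unless it is boundedly finite.

\end{document}
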